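\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[parfill]{parskip}
\usepackage{xcolor}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ourRule}{\textsc{IterativeCondorcetWithKryptonite}}
\newtcolorbox{rulebox}[1]{colback=blue!8!white,colframe=gray!30!black,title={#1}}

\title{A Strategyproof Tournament Rule for Teams with the Smallest Possible Degree of Selfishness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A tournament rule chooses a winner, possibly at random, from the results of a round robin among $n$ teams. The rule is $2$-NM$_\lambda$ if a team that throws a match never raises the combined winning probability of itself and its opponent by more than $\lambda$ times the probability it gives up. Pennock, Schvartzman, and Xue showed that Condorcet consistency forces $\lambda \geq 1$, and conjectured that a monotone, Condorcet consistent rule attains $\lambda = 1$. Pennock, Schoepflin, and Wang obtained the first constant bound, $\lambda = 11$, which Ding, Li, and Wang lowered to $\lambda = 2$.

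We prove the conjecture for every $n$. Our rule deletes random teams until some team is undefeated, except that whenever the deleted team has exactly one loss, the team that beat it wins on the spot with probability $1/2$. The rule is also top cycle consistent, and it simultaneously attains the optimal multiplicative factor $3/2$ and the optimal additive error $1/3$ against pairwise collusion. In contrast, we show that every cover consistent rule requires $\lambda = \Omega(\sqrt{n/\log n})$.
\end{abstract}

\section{Introduction}
Suppose that each pair among $n$ teams has played once and that a league must now name a champion. The results form a \emph{tournament}, an orientation of the complete graph, and the league's procedure is a \emph{tournament rule}, which assigns a winning probability to each team. Two demands on such a rule are standard. An undefeated team should win with certainty (\emph{Condorcet consistency}), and no team should profit from losing a match (\emph{monotonicity}).

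Monotonicity protects against a team acting alone, but two teams may also agree on the result of the match between them. Whether the league can discourage this depends on how much each team cares about its partner. If a team values its partner's chances as highly as its own, then every Condorcet consistent rule can be manipulated \cite{APT,AK}. If a team refuses to give up any of its own probability, then collusion can be prevented \cite{AK}. Pennock, Schvartzman, and Xue \cite{PSX} introduced a selfishness parameter $\lambda$ to describe the situations in between. A monotone rule is \emph{$2$-non-manipulable for $\lambda$} ($2$-NM$_\lambda$) if, whenever a team gives up probability $x$ by throwing a match, its opponent gains at most $(\lambda+1)x$.

Three teams that beat one another in a cycle show that no Condorcet consistent rule is $2$-NM$_\lambda$ for $\lambda<1$. Pennock et al.\ \cite{PSX} found by linear programming that $\lambda = 1$ is feasible for up to six teams, and they conjectured a positive answer to the following question.

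\begin{quote}
\textbf{Main Question:} \textit{Is there, for every number of teams, a monotone and Condorcet consistent tournament rule that is $2$-NM$_1$?}
\end{quote}

The rules known at that time all needed $\lambda = \Omega(n)$. Pennock, Schoepflin, and Wang \cite{PSW} then gave a rule with $\lambda = 11$, and Ding, Li, and Wang \cite{DLW} refined it to reach $\lambda = 2$, which is tight for their rule. Both rules give positive probability to teams that lose every match. For this reason, \cite{PSW} also asked whether any constant $\lambda$ is compatible with \emph{top cycle consistency} or with \emph{cover consistency}, two stronger fairness conditions that exclude such teams.

\subsection{Our Results}
We answer the main question affirmatively with a rule that we call \ourRule. It is monotone, Condorcet consistent, and $2$-NM$_1$ for any number of teams (Theorem~\ref{thm:main}). Hence the smallest achievable $\lambda$ is exactly $1$ for every $n \geq 3$. The rule is moreover top cycle consistent, so this stronger fairness guarantee costs nothing in $\lambda$.

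The same rule is optimal under the two other established measures of pairwise manipulability (Theorem~\ref{thm:mnm}). No pair can multiply its joint winning probability by more than $3/2$, and no pair can add more than $1/3$ to it. Each of these two constants was already attained by other rules, but not together with a constant $\lambda$. As a consequence, we determine the whole trade-off between the selfishness $\lambda$ and an additive error $\alpha$: a Condorcet consistent rule exists if and only if $\lambda + 3\alpha \geq 1$ (Theorem~\ref{thm:tradeoff}). Finally, we show that the fairness guarantee cannot be strengthened to cover consistency, which forces $\lambda = \Omega(\sqrt{n/\log n})$ (Theorem~\ref{thm:cover}).

The rules of \cite{PSW,DLW} compute scores and then spread the unassigned probability uniformly. We start instead from the Iterative Condorcet Rule of Altman and Kleinberg \cite{AK}, which deletes uniformly random teams until an undefeated team appears. Its weakness is that a poor team which hands a strong team its only loss gets almost no credit for doing so. We repair this with one coin flip: when the strong team is deleted, the team that beat it wins immediately with probability $1/2$. The resulting rule obeys a simple recurrence over the first deleted team, and we prove $2$-NM$_1$ by induction. At most one term of the recurrence favors the colluding pair, and we identify a second term with enough slack to pay for it.

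\section{Related Work}
The study of pairwise collusion in tournaments goes back to Altman, Procaccia, and Tennenholtz \cite{APT} for deterministic rules and to Altman and Kleinberg \cite{AK} for randomized ones; see \cite{Suk} for a survey of the wider area. Schneider, Schvartzman, and Weinberg \cite{SSW} proposed measuring a coalition's additive gain. They proved that $1/3$ is the optimal value for pairs and that a random single elimination bracket attains it. Randomized King of the Hill \cite{SWZZ} and Randomized Death Match \cite{DW} attain it as well, and the former is cover consistent. However, Randomized King of the Hill is not $2$-NM$_\lambda$ for any finite $\lambda$ \cite{PSX}. Coalitions of three or more teams are treated in \cite{SWZZ,DinW,MSS}. The multiplicative measure is due to \cite{PSW}, who proved a lower bound of $3/2$, an upper bound of $3.5$, and an upper bound of $5$ under top cycle consistency. Ding et al.\ \cite{DLW} showed that Randomized Death Match attains $3/2$.

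Our construction draws on several of these works. The deletion process is from \cite{AK}. Rewarding a team for beating a strong opponent is the main idea behind the rule of \cite{PSW}. Teams with exactly one loss play a central role in \cite{MSS}, and the rule of \cite{DLW} gives a special bonus to the teams that beat them (called \emph{blockers} there). Our inductions also follow the pattern of the analysis of Randomized Death Match in \cite{DLW}, which conditions on the first elimination and offsets one unfavorable term by the term in which a blocker is eliminated. What is new here is the coin flip inside the deletion process, together with the bounds of Lemmas~\ref{lem:cap} and~\ref{lem:region}, which let the induction go through at $\lambda=1$.

\section{Preliminaries}

\begin{definition}[tournament, tournament rule]
A \emph{tournament} $T$ on a finite nonempty set $N$ of $n$ teams specifies, for each pair of teams, which one beats the other. We write $T|_S$ for its restriction to $S \subseteq N$, and $T-z$ for $T|_{N\setminus\{z\}}$. A \emph{tournament rule} $r$ maps each tournament $T$ to a probability distribution $r(T)$ on its teams, and $r_i(T)$ is the probability of team $i$. We set $r_i(T)=0$ if $i$ is not a team of $T$, and we write $e_i$ for the point mass on $i$.
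\end{definition}

\begin{definition}[Condorcet winner, almost-Condorcet winner, kryptonite]
A team with no losses is a \emph{Condorcet winner}. A team $b$ with exactly one loss is an \emph{almost-Condorcet winner}, and the team that beats it is its \emph{kryptonite}, denoted $k(b)$.
\end{definition}

We will use the following fact several times.

\begin{observation}\label{obs:unique}
A team is the kryptonite of at most one almost-Condorcet winner.
\end{observation}
\begin{proof}
If a team beats both $b$ and $b'$, then the loser of the match between $b$ and $b'$ has at least two losses.
\end{proof}

Next we recall the fairness conditions. A nonempty set $S \subseteq N$ is \emph{dominant} if every team in $S$ beats every team outside $S$, and the \emph{top cycle} is the smallest dominant set. Team $i$ \emph{covers} team $j$ if $i$ beats $j$ and also beats every team that $j$ beats.

\begin{definition}[fairness]
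A rule $r$ is \emph{Condorcet consistent} if $r(T)=e_i$ whenever $i$ is a Condorcet winner of $T$. It is \emph{top cycle consistent} if $r(T)$ is always supported on the top cycle, and \emph{cover consistent} if covered teams always receive probability $0$.
\end{definition}

Each of these three conditions implies the previous one. To define the incentive conditions, we say that $T'$ arises from $T$ when \emph{$i$ throws to $j$} if $i$ beats $j$ in $T$, $j$ beats $i$ in $T'$, and all other results agree. In this situation we write
\[
L = r_i(T)-r_i(T') \qquad\text{and}\qquad G = r_j(T')-r_j(T)
\]
for the loss of $i$ and the gain of $j$. Every change of a single result has this form. In particular, $T$ arises from $T'$ when $j$ throws to $i$, and for this reverse move the values $L$ and $G$ trade places.

\begin{definition}[monotonicity and non-manipulability]
In each item below, the inequality is required for all $T$, $T'$, $i$, and $j$ such that $T'$ arises from $T$ when $i$ throws to $j$. A rule $r$ is
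\begin{itemize}
\item \emph{monotone} if $L \geq 0$;
\item \emph{$2$-NM$_\lambda$} \cite{PSX} if $G-L \leq \lambda \max\{L,-G\}$;
\item \emph{$2$-SNM-$\alpha$} \cite{SSW} if $G-L \leq \alpha$;
\item \emph{$2$-NM$_\lambda$-$\alpha$} \cite{PSX} if $G-L \leq \lambda \max\{L,-G\}+\alpha$;
\item \emph{$2$-MNM-$\delta$} \cite{PSW} if $r_i(T')+r_j(T') \leq \delta\,(r_i(T)+r_j(T))$.
\end{itemize}
\end{definition}

For $\lambda=1$, one inequality gives both of the incentive properties in the main question.

\begin{observation}\label{obs:suffices}
If $G \leq 2L$ whenever one team throws to another, then $r$ is monotone and $2$-NM$_1$.
\end{observation}
\begin{proof}
The reverse move gives $L \leq 2G$. Hence $L \leq 4L$, so $L \geq 0$. Also, $G-L \leq L \leq \max\{L,-G\}$.
\end{proof}

\section{Non-Manipulability for $\lambda = 1$}\label{sec:main}
To motivate our rule, consider the \emph{superman-kryptonite} tournament \cite{SSW} on teams $1,\dots,n$, in which the lower-numbered team wins every match except that $n$ beats $1$. If $n$ throws to $1$, then $1$ becomes a Condorcet winner. A Condorcet consistent $2$-NM$_1$ rule must therefore satisfy $r_1+2r_n \geq 1$ on this tournament. The Iterative Condorcet Rule falls well short of this. Team $1$ can win only if $n$ is deleted before it, which has probability at most $1/2$. Team $n$ can win only if the last two teams are $1$ and $n$, which has probability at most $1/\binom n2$. The missing probability is lost when $1$ is deleted before $n$, so that is the moment at which we reward the kryptonite.

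\begin{rulebox}{\ourRule}
Repeat the following steps, always counting losses among the remaining teams only.
\begin{enumerate}
\item If some remaining team has no losses, declare it the winner and stop.
\item Draw a remaining team $z$ uniformly at random.
\item If $z$ has exactly one loss, toss a fair coin. On heads, declare the team that beat $z$ the winner and stop.
\item Delete $z$.
\end{enumerate}
\end{rulebox}

The process stops at the latest when two teams remain. If we maintain the loss counts, each round takes $O(n)$ time, so a winner can be drawn in $O(n^2)$ time. From here through Section~\ref{sec:mnm}, $r$ denotes this rule.

\begin{theorem}\label{thm:main}
For every number of teams, \ourRule\ is top cycle consistent (hence Condorcet consistent), monotone, and $2$-NM$_1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}
If $T$ has a Condorcet winner $i$, then $r(T)=e_i$. Otherwise $n \geq 3$, and conditioning on the first team drawn gives
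\begin{equation}\label{eq:rec}
r(T)=\frac1n\sum_{z\in N} q^z(T), \qquad
q^z(T)=\begin{cases}
\frac12\, r(T-z)+\frac12\, e_{k(z)} & \text{if $z$ is an almost-Condorcet winner of $T$,}\\[2pt]
r(T-z) & \text{otherwise.}
\end{cases}
\end{equation}
Note that $q^z_z(T)=0$. Every proof in this subsection is an induction on $n$ using \eqref{eq:rec}. Tournaments with a Condorcet winner, which include all those with $n\leq 2$, are handled directly and supply the base cases.

We begin with fairness. The next lemma is the property called dominant sub-tournament consistency in \cite{PSX}. Taking $S$ to be the top cycle shows that $r$ is top cycle consistent.

\begin{lemma}\label{lem:tcc}
If $S$ is a dominant set of $T$, then $r(T)=r(T|_S)$.
\end{lemma}
\begin{proof}
The tournaments $T$ and $T|_S$ have the same Condorcet winner if either has one, and then the claim holds. Otherwise $|S|\geq3$, so a team $z\notin S$ has at least three losses. For such a team, $q^z(T)=r(T-z)=r(T|_S)$ by induction. A team $z\in S$ loses to the same teams in $T$ and in $T|_S$, and $S\setminus\{z\}$ is dominant in $T-z$, so $q^z(T)=q^z(T|_S)$ by induction. Summing over $z$ gives $n\,r(T)=(n-|S|)\,r(T|_S)+|S|\,r(T|_S)$.
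\end{proof}

The incentive analysis rests on two estimates. The first says that a single loss already costs a team a constant amount of probability.

\begin{lemma}\label{lem:cap}
If $i$ is not a Condorcet winner of $T$, then $r_i(T)\leq 3/5$.
\end{lemma}
\begin{proof}
If another team is a Condorcet winner, then $r_i(T)=0$. Otherwise we bound the terms $q^z_i(T)$ in \eqref{eq:rec}.
\begin{itemize}
\item The term $z=i$ equals $0$.
\item At most one $z$ is the only team that beats $i$. Its term is at most $1$.
\item At most one $z$ is an almost-Condorcet winner with $k(z)=i$, by Observation~\ref{obs:unique}. Since $i$ beats this $z$, team $i$ still has a loss in $T-z$. By induction, the term is at most $\frac12\cdot\frac35+\frac12=\frac45$.
\item For every other $z$, team $i$ has a loss in $T-z$, and $q^z_i(T)\leq r_i(T-z)\leq\frac35$ by induction.
\end{itemize}
The second and third items exceed $\frac35$ by at most $\frac25+\frac15$ in total, while the first falls short of $\frac35$ by $\frac35$. So the average is at most $\frac35$.
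\end{proof}

The second estimate locates the probabilities of an almost-Condorcet winner and its kryptonite in a convex region of the plane.

\begin{lemma}\label{lem:region}
Let $b$ be an almost-Condorcet winner of $T$ with kryptonite $a$. Then $(r_a(T),r_b(T))$ lies in
\[
\Pi=\Bigl\{(x,y)\;:\; 2x+y\geq 1,\quad x+y\geq \tfrac23,\quad x+2y\leq\tfrac75\Bigr\}.
\]
\end{lemma}
\begin{proof}
If $T$ has a Condorcet winner, then it is $a$, and $(1,0)\in\Pi$. Suppose that it has none, and write $p^z=(q^z_a(T),q^z_b(T))$. We must show that the average of the points $p^z$ lies in $\Pi$.

For $z\notin\{a,b\}$, team $b$ is still an almost-Condorcet winner with kryptonite $a$ in $T-z$, so
\begin{equation}\label{eq:ih}
(r_a(T-z),r_b(T-z))\in\Pi
\end{equation}
by induction. In particular, $p^z\in\Pi$ if such a $z$ is not an almost-Condorcet winner of $T$. Since $\Pi$ is convex, it suffices to show that the points belonging to $a$, $b$, and all other almost-Condorcet winners, possibly together with one more team, have their average in $\Pi$. Throughout we use that $b$ is the Condorcet winner of $T-a$, and that
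\[
p^b=\Bigl(\frac{1+t}{2},\,0\Bigr),\qquad\text{where } t=r_a(T-b).
\]

\textbf{Case 1} \emph{($b$ is the only almost-Condorcet winner)}\textbf{.} Then $p^a=(0,1)$. Team $a$ has a loss in $T-b$, so $t\leq\frac35$ by Lemma~\ref{lem:cap}. The average of $p^a$ and $p^b$ is $(x,\frac12)$ with $x=\frac{1+t}{4}\in[\frac14,\frac25]$, and this point lies in $\Pi$.

\textbf{Case 2} \emph{($a$ is not an almost-Condorcet winner, but some $c\notin\{a,b\}$ is)}\textbf{.} Again $p^a=(0,1)$. Since $b$ beats every team other than $a$, we have $k(c)=b$, and $c$ is unique by Observation~\ref{obs:unique}. As $c$ is the Condorcet winner of $T-b$, we have $t=0$. By \eqref{eq:ih}, $p^c=(0,\frac12)+\frac12p$ for some $p\in\Pi$. Therefore
\[
\frac{p^a+p^b+p^c}{3}=\frac13\Bigl(\frac12,\frac32\Bigr)+\frac16\,p=\frac56\Bigl(\frac15,\frac35\Bigr)+\frac16\,p,
\]
which lies in $\Pi$ because $(\frac15,\frac35)\in\Pi$.

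\textbf{Case 3} \emph{($a$ is an almost-Condorcet winner)}\textbf{.} Let $c=k(a)$. Then $c\notin\{a,b\}$, so $b$ beats $c$. Every team outside $\{a,b,c\}$ loses to both $a$ and $b$, and hence is not an almost-Condorcet winner. We have $q^a(T)=\frac12e_b+\frac12e_c$, so $p^a=(0,\frac12)$. Also, $a$ is the Condorcet winner of $T-c$.

If $c$ is an almost-Condorcet winner, then $k(c)=b$, so $t=0$ and $p^c=(\frac12,\frac12)$. The average of $p^a,p^b,p^c$ is then $(\frac13,\frac13)\in\Pi$. Otherwise $p^c=(1,0)$, and the average is $(x,\frac16)$ with $x=\frac{3+t}{6}\in[\frac12,\frac23]$, which also lies in $\Pi$.
\end{proof}

We now record how the terms of \eqref{eq:rec} respond to a thrown match.

\begin{lemma}\label{lem:terms}
Let $T'$ arise from $T$ when $i$ throws to $j$, and suppose that neither tournament has a Condorcet winner.
\begin{enumerate}
\item[(a)] For each $z\notin\{i,j\}$, there are a weight $w_z\in\{\frac12,1\}$ and a nonnegative vector $h^z$ such that $q^z(T)=w_z\,r(T-z)+h^z$ and $q^z(T')=w_z\,r(T'-z)+h^z$.
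\item[(b)] $q^j_i(T')\leq q^j_i(T)$.
\item[(c)] $q^i_j(T')=r_j(T-i)\leq\frac35$. Moreover, $q^i_j(T)=\frac12r_j(T-i)$ if $i$ is an almost-Condorcet winner of $T$, and $q^i_j(T)=r_j(T-i)$ otherwise.
\item[(d)] If $i$ is an almost-Condorcet winner of $T$ with kryptonite $a$, then $a\notin\{i,j\}$, team $i$ is the Condorcet winner of $T-a$, and $i$ is an almost-Condorcet winner of $T'-a$ with kryptonite $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $z$ loses to the same teams in $T$ and in $T'$. For (b) and (c), note that $T-i=T'-i$ and $T-j=T'-j$. Since $j$ has a loss in $T'$, it has at least two losses in $T$. Likewise, $i$ has at least two losses in $T'$. Thus $q^j(T)=r(T-j)$ and $q^i(T')=r(T-i)$.

In $T'$, team $i$ loses to $j$ and so cannot be the kryptonite of $j$. Hence $q^j_i(T')\leq r_i(T-j)$, which is (b). In $T$, team $j$ loses to $i$ and so cannot be the kryptonite of $i$, which gives the formula for $q^i_j(T)$. Team $j$ has a loss in $T-i$, so $r_j(T-i)\leq\frac35$ by Lemma~\ref{lem:cap}. This proves (c). For (d), team $i$ loses only to $a$ in $T$, and only to $a$ and $j$ in $T'$.
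\end{proof}

The next lemma is the inequality $G\leq2L$ in a form suited to induction.

\begin{lemma}\label{lem:nm}
If $T'$ arises from $T$ when $i$ throws to $j$, then
\begin{equation}\label{eq:nm}
2r_i(T')+r_j(T')\leq 2r_i(T)+r_j(T).
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Case 1} \emph{($T$ or $T'$ has a Condorcet winner)}\textbf{.} If the Condorcet winner is a third team, then it is a Condorcet winner of both tournaments, and both sides of \eqref{eq:nm} are $0$. If $i$ is the Condorcet winner of $T$, then the right side is $2$ and the left side is at most $2$. If $j$ is the Condorcet winner of $T'$, then the left side is $1$. In this event $j$ is an almost-Condorcet winner of $T$ with kryptonite $i$, so the right side is at least $1$ by Lemma~\ref{lem:region}.

\textbf{Case 2} \emph{(neither has a Condorcet winner)}\textbf{.} Put
\[
D_z=\bigl(2q^z_i(T)+q^z_j(T)\bigr)-\bigl(2q^z_i(T')+q^z_j(T')\bigr).
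\]
By \eqref{eq:rec}, we must show that $\sum_zD_z\geq0$. For $z\notin\{i,j\}$, the tournament $T'-z$ arises from $T-z$ when $i$ throws to $j$, so $D_z\geq0$ by Lemma~\ref{lem:terms}(a) and induction. By Lemma~\ref{lem:terms}(b), $D_j\geq0$. If $i$ is not an almost-Condorcet winner of $T$, then $D_i=0$ by Lemma~\ref{lem:terms}(c), and we are done.

Suppose then that $i$ is an almost-Condorcet winner of $T$ with kryptonite $a$. Lemma~\ref{lem:terms}(c) gives
\[
D_i=-\tfrac12\,r_j(T-i)\geq-\tfrac3{10}.
\]
We recover this amount from the term $z=a$. By Lemma~\ref{lem:terms}(d), we have $r(T-a)=e_i$, and Lemma~\ref{lem:region} applies to $i$ and its kryptonite $j$ in $T'-a$, giving $r_j(T'-a)+2r_i(T'-a)\leq\frac75$. Hence
\[
D_a=w_a\bigl(2-2r_i(T'-a)-r_j(T'-a)\bigr)\geq\tfrac12\bigl(2-\tfrac75\bigr)=\tfrac3{10}.
\]
Thus $D_i+D_a\geq0$, and all the other terms are nonnegative.
\end{proof}

Lemmas~\ref{lem:tcc} and~\ref{lem:nm}, together with Observation~\ref{obs:suffices}, prove Theorem~\ref{thm:main}.

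\section{Multiplicative and Additive Non-Manipulability}\label{sec:mnm}
For $n \geq 3$, no Condorcet consistent rule is $2$-MNM-$\delta$ with $\delta<3/2$ \cite{PSW} or $2$-SNM-$\alpha$ with $\alpha<1/3$ \cite{SSW}. Every $2$-NM$_1$ rule is $2$-MNM-$2$ and $2$-SNM-$1/2$ \cite{DLW}, but our rule does better and meets both lower bounds.

\begin{theorem}\label{thm:mnm}
\ourRule\ is $2$-MNM-$3/2$ and $2$-SNM-$1/3$.
\end{theorem}
\begin{proof}
Let $T'$ arise from $T$ when $i$ throws to $j$. We prove by induction on $n$ that
\begin{equation}\label{eq:mnm}
r_i(T')+r_j(T')\leq\tfrac32\bigl(r_i(T)+r_j(T)\bigr).
\end{equation}
The additive bound follows, since \eqref{eq:mnm} implies $G-L\leq\frac13(r_i(T')+r_j(T'))\leq\frac13$.

\textbf{Case 1} \emph{($T$ or $T'$ has a Condorcet winner)}\textbf{.} If the Condorcet winner is a third team, then both sides of \eqref{eq:mnm} are $0$. If $i$ is the Condorcet winner of $T$, then the right side is $\frac32$. If $j$ is the Condorcet winner of $T'$, then $r_i(T)+r_j(T)\geq\frac23$ by Lemma~\ref{lem:region}, so the right side is at least $1$.

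\textbf{Case 2} \emph{(neither has a Condorcet winner)}\textbf{.} Put
\[
E_z=\tfrac32\bigl(q^z_i(T)+q^z_j(T)\bigr)-\bigl(q^z_i(T')+q^z_j(T')\bigr).
\]
We must show that $\sum_zE_z\geq0$. For $z\notin\{i,j\}$, Lemma~\ref{lem:terms}(a) and induction give
\[
E_z\geq w_z\Bigl(\tfrac32\bigl(r_i(T-z)+r_j(T-z)\bigr)-\bigl(r_i(T'-z)+r_j(T'-z)\bigr)\Bigr)\geq0.
\]
By Lemma~\ref{lem:terms}(b), $E_j\geq0$. By Lemma~\ref{lem:terms}(c), $E_i\geq0$ unless $i$ is an almost-Condorcet winner of $T$, in which case $E_i=-\frac14r_j(T-i)\geq-\frac14$. In that case the kryptonite $a$ of $i$ satisfies $r(T-a)=e_i$, so the display above gives $E_a\geq\frac12(\frac32-1)=\frac14$.
\end{proof}

Pennock et al.\ \cite{PSX} proved that Condorcet consistency and $2$-NM$_\lambda$-$\alpha$ are incompatible when $\lambda+3\alpha<1$. Our rule covers all remaining pairs $(\lambda,\alpha)$ at once.

\begin{theorem}\label{thm:tradeoff}
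Let $n\geq3$ and $\lambda,\alpha\geq0$. A Condorcet consistent $2$-NM$_\lambda$-$\alpha$ rule on $n$ teams exists if and only if $\lambda+3\alpha\geq1$. Whenever one exists, \ourRule\ is such a rule.
\end{theorem}
\begin{proof}
Let $\lambda+3\alpha\geq1$. By Lemma~\ref{lem:nm} and Theorem~\ref{thm:mnm}, our rule has $L\geq0$ and $G-L\leq\min\{L,\frac13\}$. If $\lambda\geq1$, this is at most $\lambda L$. If $\lambda<1$, it is at most $\lambda L+\frac{1-\lambda}{3}\leq\lambda L+\alpha$.

For completeness, we recall the converse from \cite{PSX}. Take a tournament whose top cycle has three teams, and suppose that a Condorcet consistent $2$-NM$_\lambda$-$\alpha$ rule gives them probabilities $x_1,x_2,x_3$. When one of these teams, $i$, throws to the team $j$ that it beats in the cycle, $j$ becomes a Condorcet winner. Thus $L=x_i$ and $G=1-x_j$, so $1-x_i-x_j\leq\lambda x_i+\alpha$. Adding the three such inequalities gives $3\leq(\lambda+2)(x_1+x_2+x_3)+3\alpha\leq\lambda+2+3\alpha$.
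\end{proof}

\section{Discussion and Conclusions}
One rule is optimal against pairwise collusion under the selfishness, multiplicative, and additive measures, and it is monotone and top cycle consistent. This settles the conjecture of \cite{PSX} and the question of \cite{PSW} about top cycle consistency. Appendix~\ref{sec:cover} gives a negative answer to the corresponding question about cover consistency.

Several problems remain. We do not know the true growth rate of the best $\lambda$ for cover consistent rules, or even whether it is finite for every $n$. Our rule is easy to sample from, but we have not given a polynomial-time algorithm for its exact winning probabilities, which would matter if they were used to divide a prize. Finally, our results concern only pairs. It would be interesting to know whether a similar deletion process performs well against larger coalitions, for instance under the notion of $k$-NM$_\lambda$ defined in \cite{DLW}.

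\appendix
\section{The Limits of Refined Fairness}\label{sec:cover}
Cover consistency is compatible with the optimal additive guarantee \cite{SWZZ}, so one might hope to add it to Theorem~\ref{thm:main}. We show that it is incompatible with every constant $\lambda$, even if monotonicity is dropped. In this appendix, $r$ is an arbitrary rule.

\begin{theorem}\label{thm:cover}
If a cover consistent rule on $n\geq4$ teams is $2$-NM$_\lambda$, then
\[
n\leq4+(\lambda+1)^2\ln(2\lambda+4).
\]
In particular, $\lambda=\Omega(\sqrt{n/\log n})$.
\end{theorem}

Write $C=\lambda+1$. We use non-manipulability only through the following consequence.

\begin{lemma}\label{lem:covered}
Let $r$ be cover consistent and $2$-NM$_\lambda$. If $T'$ arises from $T$ when $i$ throws to $j$, and $i$ is covered in $T'$, then
\begin{equation}\label{eq:covered}
r_i(T)/C\;\leq\; r_j(T')-r_j(T)\;\leq\; C\,r_i(T).
\end{equation}
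In particular, if $i$ is covered in both tournaments, then $r_j(T')=r_j(T)$.
\end{lemma}
\begin{proof}
We have $L=r_i(T)\geq0$. Applying $2$-NM$_\lambda$ to the reverse move gives $L-G\leq\lambda\max\{G,-L\}$. If $G<0$, then the left side is positive and the right side is not, so $G\geq0$. The inequality now reads $L\leq CG$, and $2$-NM$_\lambda$ for the original move reads $G\leq CL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Cover consistency and \eqref{eq:covered} are linear conditions on $r$, and they are preserved when the teams are relabeled. After averaging $r$ over all relabelings, we may therefore assume that it satisfies these conditions and is invariant under isomorphisms of tournaments.

Name the teams $0,1,\dots,n-1$. For a nonempty set $A\subseteq\{2,\dots,n-1\}$, define $T_A$ as follows. Among the teams $1,\dots,n-1$, the lower-numbered team wins each match. Team $0$ loses to the teams in $A$ and beats all others. Every team $p\geq2$ other than $\min A$ is covered in $T_A$: by team $1$ if $p\notin A$, and by $\min A$ if $p\in A$. Put
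\[
u_p=r_0(T_{\{p\}})\quad(2\leq p\leq n-1),\qquad v_q=r_2(T_{\{2,q\}})\quad(3\leq q\leq n-1).
\]

Fix $2\leq p<q\leq n-1$. We apply Lemma~\ref{lem:covered} to three matches of $T_{\{p,q\}}$.
\begin{itemize}
\item If $q$ throws to $0$, we obtain $T_{\{p\}}$. Team $q$ is covered before and after, so $r_0(T_{\{p,q\}})=u_p$.
\item If $p\geq3$ and $p-1$ throws to $p$, we obtain $T_{\{p-1,q\}}$ with the names $p-1$ and $p$ exchanged. The throwing team is covered before and after, so $r_p(T_{\{p,q\}})=r_{p-1}(T_{\{p-1,q\}})$. Repeating this shows that $r_p(T_{\{p,q\}})=v_q$.
\item If $p$ throws to $0$, we obtain $T_{\{q\}}$, in which $p$ is covered.
\end{itemize}
Substituting the first two items into \eqref{eq:covered} for the third match yields
\begin{equation}\label{eq:chain}
v_q/C\;\leq\;u_q-u_p\;\leq\;C\,v_q\qquad\text{for all }2\leq p<q\leq n-1.
\end{equation}

In $T_{\{2\}}$, the teams $0,1,2$ form a cycle and beat all other teams, so $u_2=\frac13$ by symmetry. Let $y_q=u_q-\frac13$. Then $0\leq y_q\leq\frac23$ for all $q$. For $q\geq4$, using \eqref{eq:chain} first with $p=2$ and then with $p=q-1$ gives $y_q\leq Cv_q\leq C^2(y_q-y_{q-1})$. That is, $y_{q-1}\leq(1-C^{-2})\,y_q$, and therefore
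\begin{equation}\label{eq:upper}
y_3\leq\tfrac23\,(1-C^{-2})^{n-4}\leq\tfrac23\,e^{-(n-4)/C^2}.
\end{equation}

It remains to bound $y_3$ from below. The permutation $0\mapsto1\mapsto2\mapsto3\mapsto0$, fixing all other teams, is an isomorphism from $T_{\{3\}}$ to $T_{\{2,3\}}$. Hence $u_3=r_1(T_{\{2,3\}})$. In $T_{\{2,3\}}$, only the teams $0,1,2$ can win, and teams $0$ and $2$ receive $u_2=\frac13$ and $v_3$. It follows that $y_3=\frac13-v_3$. By \eqref{eq:chain}, $v_3\leq Cy_3$, so $y_3\geq\frac1{3(C+1)}$. Comparing this with \eqref{eq:upper} gives $e^{(n-4)/C^2}\leq2(C+1)=2\lambda+4$, which is the claimed bound.
\end{proof}

\end{document}
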